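\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\tx}{\tilde\xi}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Exponential instability of stellar orbits]{On the exponential instability of stellar orbits\\in the mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

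\begin{document}

\begin{abstract}
We study a test star in the unsoftened Newtonian field of $N$ point masses, which are sampled independently from a Vlasov--Poisson solution and follow its characteristics. As $N\to\infty$, the orbit of the star converges to a characteristic, but its tangent flow remains random. We prove that the tangent flow converges in law to the solution of a Jacobi equation driven by a matrix-valued Cauchy process, and that this limit grows exponentially, even in an integrable mean field. For this model, Miller's instability thus has a rate that is bounded above and below independently of $N$, as predicted by Goodman, Heggie, and Hut. The result applies to all bounded non-radial orbits of the Plummer sphere, and it identifies $N^{-1/2}$ as the exact softening length at which the instability disappears. The fully interacting $N$-body problem is not covered.
\end{abstract}

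\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
Let $K(x)=-x/|x|^3$ be the Newtonian force in $\R^3$, and let $f$ be a probability density on phase space that solves the Vlasov--Poisson system,
\begin{equation}\label{eq:VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K\ast\rho,\qquad\rho_t(x)=\int_{\R^3}f_t(x,v)\,dv.
\end{equation}
We consider $N$ \emph{field stars} of mass $\frac1N$. Their initial data are independent with law $f_0$, and they move along the characteristics, $\ddot Y_j=E(t,Y_j)$. A \emph{test star} with a fixed initial datum feels their exact attraction,
\begin{equation}\label{eq:test}
\ddot X_N=\frac1N\sum_{j=1}^NK(X_N-Y_j),\qquad(X_N,\dot X_N)|_{t=0}=(x_0,v_0).
\end{equation}
This is the usual setting for the theory of stellar encounters since Chandrasekhar~\cite{Ch}, with the field stars moving in the mean field. We denote by $\bar X$ the characteristic issued from $(x_0,v_0)$, and we set $\bar V=\dot{\bar X}$.

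We are interested in the tangent flow $M_N(t)$, that is, the $6\times6$ Jacobian matrix of the map $(x_0,v_0)\mapsto(X_N(t),\dot X_N(t))$. It is the propagator of the Jacobi equation
\begin{equation}\label{eq:AN}
\ddot J=\dot A_NJ,\qquad A_N(t):=\frac1N\sum_{j=1}^N\int_0^t\nabla K(X_N-Y_j)\,ds.
\end{equation}
If the mean-field approximation could be differentiated, then $M_N$ would converge to the propagator $\bar M$ of $\ddot J=\nabla E(t,\bar X)J$, which has zero Lyapunov exponents for an integrable mean field.

Numerical experiments have long indicated otherwise. Miller~\cite{Mi} discovered in 1964 that nearby gravitational $N$-body trajectories separate exponentially, and the dependence of the rate on $N$ has been debated since. Gurzadyan and Savvidy~\cite{GS} proposed a rate of order $N^{-1/3}$, which vanishes in the mean-field limit. Goodman, Heggie, and Hut~\cite{GHH} argued instead that the rate is essentially independent of $N$, that it is produced by encounters at distance $N^{-1/2}$, and that softening suppresses it only beyond that length. Simulations support the second picture, both for interacting stars~\cite{KS,HM} and for test stars in a prescribed field of point masses~\cite{VM,KSi}.

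To our knowledge, none of this has been proved. For smooth forces the mean-field limit is classical~\cite{BH,Do}, and the mechanism is absent. For the Newtonian force, the limit is known with a cutoff~\cite{LP,FP} and, on a short time interval, without cutoff by the recent work of He and Lin~\cite{HL1,HL2}. These theorems concern positions and velocities, not the tangent flow. The same holds for the kinetic theory of a test particle among long-range scatterers~\cite{NSV}. The closest rigorous result that we know is the limit law of the shear created by a single plane of random point lenses~\cite{PRT}, where no dynamics is involved.

We answer the question for the model~\eqref{eq:test}. Two features make~\eqref{eq:AN} delicate. First, the sum diverges logarithmically in absolute value, so its limit depends on cancellations. Second, the test star is expected to wander by $(N^{-1}\log N)^{1/2}$ around $\bar X$, which exceeds the distance of the relevant encounters. These encounters therefore cannot be read off the mean-field orbit: each of them is selected by the action of all the other stars.

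\subsection{Main results}
Given $T>0$, we make the following assumptions.
\begin{enumerate}[(A)]
\item \emph{Regularity.} The solution $f$ is bounded and Lipschitz on $[0,T]\times\R^6$, and it vanishes for $|v|\ge V$, for some $V<\infty$.
\end{enumerate}
Then $E$ and $\nabla E$ are bounded and continuous. Set $L:=1+\sup|\nabla E|$ and $\tau:=(100L)^{-1/2}$. Let $Y(\cdot\,;t,w)$ be the characteristic that passes through $\bar X(t)$ at time $t$ with velocity $w$, and define, with $\min\varnothing=\infty$,
\[D(t,w):=\min\big\{|Y(s;t,w)-\bar X(s)|\,:\,s\in[0,T],\ |s-t|\ge\tau\big\}.\]
\begin{enumerate}[(A)]\setcounter{enumi}{1}
\item \emph{No perfect refocusing.} There are $\theta\in(0,1]$ and $C<\infty$ such that, for all $\sigma>0$, the set $\{(t,w):t\in[0,T],\,|w|\le V,\,D(t,w)\le\sigma\}$ has Lebesgue measure at most~$C\sigma^\theta$.
\end{enumerate}
In words, a typical field star that meets the orbit does so only once. Conjugate points are allowed. This condition is void for $T<\tau$, and it is verified for all $T$ in Corollary~\ref{cor:sph}.

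Next, we describe the limit. Let $g_t(u):=f_t(\bar X(t),\bar V(t)-u)$ be the density of relative velocities along the orbit, and let $\Pi_u$ be the orthogonal projection onto $u^\perp$. Let $\Pc$ be the Poisson process of triples $(t,u,y)$, with $y\in u^\perp$, that has intensity
\begin{equation}\label{eq:nu}
\nu:=g_t(u)\,|u|\,dy\,du\,dt.
\end{equation}
A triple represents an encounter at time $t$, with relative velocity $u$ and impact vector $N^{-1/2}y$. Its tidal impulse is
\[Q(u,y):=\frac2{|u||y|^2}\Big(2\frac{y\otimes y}{|y|^2}-\Pi_u\Big).\]
We define
\begin{gather}
\Lc(t):=\lim_{n\to\infty}\sum_{(s,u,y)\in\Pc,\ s\le t,\ |y|\le n}Q(u,y),\nonumber\\
A(t):=\int_0^t\Big(\nabla E(s,\bar X(s))+2\pi\int_{\R^3}g_s(u)\,\Pi_u\,du\Big)ds+\Lc(t).\label{eq:A}
\end{gather}
As $Q$ has zero mean on circles $|y|=$ const, the points with $n<|y|\le n'$ contribute a martingale in $t$ with variance $O(n^{-2})$. The limit thus exists in probability, uniformly in~$t$, and $A$ is c\`adl\`ag.

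To solve the Jacobi equation with such a coefficient, let $B$ be any square-integrable path of symmetric matrices. We solve
\begin{equation}\label{eq:JP}
\dot J=P+BJ,\qquad\dot P=-B(P+BJ),\qquad(J,P)|_{t=0}=(x,v),
\end{equation}
and we set $\Mc[B](t)(x,v):=(J(t),P(t)+B(t)J(t))$. This linear map has determinant $1$. If $B$ is $C^1$ with $B(0)=0$, it is the propagator of $\ddot J=\dot BJ$, so that $M_N=\Mc[A_N]$. A jump $Q$ of $B$ acts as the shear $(x,v)\mapsto(x,v+Qx)$.

\begin{theor}[Limit of the tangent flow]\label{th:lim}
Assume \emph{(A)} and \emph{(B)}, and let $\kappa>0$. With probability tending to $1$ as $N\to\infty$, the test star has no collision on $[0,T]$, and
\[\sup_{[0,T]}|X_N-\bar X|\le N^{-\frac12+\kappa}.\]
The finite-dimensional distributions of $M_N$ converge to those of $M:=\Mc[A]$.
\end{theor}

\begin{theor}[Instability at an $N$-independent rate]\label{th:gr}
Assume that \emph{(A)} holds on $[0,\infty)$, that \emph{(B)} holds for every $T$, and that
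\[\sup_{t\ge0}|\bar V(t)|<\infty,\qquad\rho_-:=\inf_{t\ge0}\rho_t(\bar X(t))>0.\]
Let $\zeta$ be uniformly distributed in the unit ball of $\R^6$, independently of the field stars. There are constants $0<\lambda\le\lambda'<\infty$ and $C<\infty$ such that, for all $t\ge1$,
\[\limsup_{N\to\infty}\Pm\big[|M_N(t)\zeta|\le e^{\lambda t}\big]\le Ce^{-\lambda t},\qquad\limsup_{N\to\infty}\Pm\big[|M_N(t)|\ge e^{\lambda't}\big]\le\frac Ct.\]
\end{theor}

\begin{rems}$ $
\begin{enumerate}[(i)]
\item \emph{Cauchy noise.} The process $\Lc$ has independent, symmetric, $1$-stable increments. Indeed, in terms of $z=|Q(u,y)|$ and of the polar angle $\varphi$ of $y$, we have $|u|\,dy=z^{-2}dz\,d\varphi$. Hence, for any symmetric matrix $H$,
\[\qquad\E\big[e^{i\operatorname{tr}(H\Lc(t))}\big]=\exp\Big(-2\pi\int_0^t\int_{\R^3}g_s(u)\operatorname{gap}_u(H)\,du\,ds\Big),\]
where $\operatorname{gap}_u(H)$ is the distance between the two eigenvalues of the quadratic form $H$ on $u^\perp$. The noise thus depends on the local density and on the directions of the relative velocities, but not on their magnitude.

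\item \emph{Correction to the mean tidal field.} The second term in the drift~\eqref{eq:A} cancels the trace $-4\pi\rho$ of $\nabla E$, as it must, since the test star travels in vacuum. It is a mechanical analogue of the empty-beam correction in gravitational lensing~\cite{Ze,DR}.

\item \emph{Scope.} The field stars do not scatter off one another, and the limit $N\to\infty$ is taken at fixed time. We prove nothing about Lyapunov exponents at fixed $N$, nor about the tangent flow of the fully interacting system, in which a perturbation also spreads from star to star.
\end{enumerate}
\end{rems}

The proof of Theorem~\ref{th:lim} rests on a sensitivity estimate with respect to the independent data. We switch off each nearby field star outside a short time window around its encounter, and we show that this moves the test star by much less than $N^{-1/2}$. The modified path does not anticipate encounters. Its impact vectors can then be obtained from those along $\bar X$ by an exactly measure-preserving substitution. Comparison with a non-anticipating dynamics is a familiar device in stochastic acceleration~\cite{KP}. For Theorem~\ref{th:gr}, we follow Virtser's $L^2$ approach to Furstenberg's theorem~\cite{Fu,Vi}, see also~\cite{Go}, and we obtain the required spectral gap from the discrete derivative that adds one encounter to~$\Pc$.

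\subsection{Applications}

\subsubsection{Spherical equilibria}
Motion in a spherical field is integrable. This does not prevent the instability.

\begin{cor}[Spherical equilibria]\label{cor:sph}
Let $f$ be a steady solution of~\eqref{eq:VP} that satisfies \emph{(A)}, with a spherically symmetric and real-analytic field $E$, and with $\rho>0$. If $\bar X$ is bounded and $x_0\times v_0\ne0$, then the conclusions of Theorems~\ref{th:lim} and~\ref{th:gr} hold, for all $T$. This applies in particular to the Plummer sphere,
\[f(x,v)=c\,\big((1+|x|^2)^{-1/2}-\tfrac12|v|^2\big)_+^{7/2}.\]
\end{cor}

\subsubsection{Softened forces}
Fix a smooth function $\chi:\R^+\to[0,1]$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Set $K_a(x):=\chi(|x|/a)K(x)$ for $a>0$, and $K_0:=K$. The following confirms the threshold predicted in~\cite{GHH}.

\begin{cor}[Softening threshold]\label{cor:soft}
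Assume \emph{(A)} and \emph{(B)}. Replace $K$ by $K_\eta$ in~\eqref{eq:test} and~\eqref{eq:AN}, where $0\le\eta=\eta_N\le N^{-c}$ for some $c>0$.
\begin{enumerate}[(i)]
\item If $\sqrt N\eta\to0$, the finite-dimensional distributions of $M_N$ converge to those of $M$.
\item If $\sqrt N\eta\to\infty$, then $M_N(t)\to\bar M(t)$ in probability for all $t\in[0,T]$.
\end{enumerate}
\end{cor}

\subsection*{Plan of the article}
Section~\ref{sec:pre} collects estimates along the deterministic orbit $\bar X$. In Section~\ref{sec:enc} we construct the modified path and identify the law of its encounters. Theorems~\ref{th:lim} and~\ref{th:gr} are proved in Sections~\ref{sec:conv} and~\ref{sec:gr}, and the two corollaries in Section~\ref{sec:app}.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item Constants $C,c>0$ never depend on $N$, and $N$ is always taken large enough. We write \emph{whp} for ``with probability tending to $1$ as $N\to\infty$''. Matrices carry the operator norm. If a collision occurs, $M_N$ and $A_N$ are defined arbitrarily.
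\item We set $R_j:=\bar X-Y_j$ and $\xi:=X_N-\bar X$, so that $X_N-Y_j=R_j+\xi$. We write $R$ for a generic $R_j$, and $\Lambda:=(\log N)^{3/2}$.
\item We fix a finite set of \emph{observation times} in $[0,T]$. Let $\Hc$ be the $L^2$ space of matrix-valued paths for the sum of Lebesgue measure and of Dirac masses at these times. By Gr\"onwall's inequality in~\eqref{eq:JP}, the map $B\mapsto\Mc[B](t)$ is continuous on $\Hc$ for each observation time $t$.
\end{enumerate}

\section{Estimates along the mean-field orbit}\label{sec:pre}

For $0<a\le1$ and $m\le2$, the softened kernel satisfies
\begin{gather}
|\nabla^mK_a(x)|\le C(|x|+a)^{-2-m},\label{eq:Ka}\\
|K_a(x)-K_a(x')|\le C|x-x'|\big((|x|+a)^{-3}+(|x'|+a)^{-3}\big).\label{eq:sec}
\end{gather}
The second bound follows from the mean value theorem if $|x-x'|\le\frac12(|x|\vee|x'|+a)$, and from the triangle inequality otherwise. Since $K-K_a$ is odd and supported in $\{|x|\le a\}$, and since $\rho$ is Lipschitz, we also have
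\begin{equation}\label{eq:bias}
|K_a\ast\rho-E|\le Ca^2,\qquad|\nabla K_a\ast\rho-\nabla E|\le Ca.
\end{equation}

Relative trajectories obey $|\ddot R|\le L|R|$, so they are almost straight on time intervals of length $\tau$, however slow they are.

\begin{lem}\label{lem:line}
Let $b=R(t)$ and $u=\dot R(t)$. For $|s|\le\tau$ with $t+s\in[0,T]$,
\[|R(t+s)|\le2(|b|+|s||u|),\qquad|R(t+s)-b-su|\le Ls^2(|b|+|s||u|).\]
If in addition $s\,b\cdot u\ge0$, then $|R(t+s)|\ge\frac12(|b|+|s||u|)$.
\end{lem}

\begin{proof}
Let $m$ be the maximum of $|R|$ between $t$ and $t+s$. Taylor's formula gives $|R(t+s)-b-su|\le\frac12Ls^2m$ and $m\le|b|+|s||u|+\frac12Ls^2m$. As $Ls^2\le\frac1{100}$, the first two bounds follow. For the last one, use $|b+su|\ge2^{-1/2}(|b|+|s||u|)$.
\end{proof}

\begin{lem}\label{lem:mom}
For $0<a\le\gamma$,
\begin{equation}\label{eq:hit}
\Pm\big[\exists\,t\in[0,T]:|R(t)|\le a,\ |\dot R(t)|\le\gamma\big]\le Ca^2\gamma^4.
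\end{equation}
Moreover, for $0<a\le1$,
\begin{equation}\label{eq:mom}
\E\Big[\Big(\int_0^T\frac{dt}{(|R|+a)^2}\Big)^2\Big]\le C\log\frac2a,\qquad\E\Big[\Big(\int_0^T\frac{dt}{(|R|+a)^3}\Big)^2\Big]\le\frac C{a^2}.
\end{equation}
\end{lem}

\begin{proof}
On the event in~\eqref{eq:hit}, Lemma~\ref{lem:line} shows that $|R|\le4a$ and $|\dot R|\le C\gamma$ during a time at least $ca/\gamma$. As $f$ is bounded, the expected time spent in this region is at most $Ca^3\gamma^3$. Markov's inequality yields~\eqref{eq:hit}.

For~\eqref{eq:mom}, it suffices to integrate over an interval $I$ of length at most $\tau$. Let $t$ minimize $|R|$ on $I$, and set $B:=|R(t)|+a$ and $\Gamma:=B+|\dot R(t)|$. The sign condition of Lemma~\ref{lem:line} holds throughout $I$, so that for $m=2,3$,
\[\int_I(|R|+a)^{-m}\le CB^{1-m}\Gamma^{-1}.\]
The event $B\ge1$ contributes $O(1)$. Otherwise $\Gamma\le C$, and we decompose $B$ and $\Gamma$ dyadically. By~\eqref{eq:hit}, the dyadic values $B'\le\Gamma'$ contribute at most $C(B')^{4-2m}(\Gamma')^2$ to the second moment. It remains to sum over $a\le B'\le\Gamma'\le C$.
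\end{proof}

\begin{lem}\label{lem:LLN}
Let $a=a_N\in[N^{-1},1]$ be deterministic.
\begin{enumerate}[(i)]
\item The function $\Phi_a(t):=\int_0^t\big(\frac1N\sum_jK_a(R_j)-E(s,\bar X)\big)ds$ satisfies whp
\[\|\Phi_a\|_{L^2(0,T)}\le N^{-1/2}\log N+Ca^2.\]
\item We have whp $\frac1N\sum_j\int_0^T(|R_j|+a)^{-3}\le\Lambda$.
\item Assume $a\to0$ and $Na^2\to\infty$. For any random path $\xi'$ with $\sup|\xi'|\le a(\log N)^{-2}$ whp, we have, in probability in $\Hc$,
\[\int_0^\cdot\Big(\frac1N\sum_j\nabla K_a(R_j+\xi')-\nabla E(s,\bar X)\Big)ds\to0.\]
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:bias} and~\eqref{eq:mom}, $\Phi_a(t)$ has mean $O(a^2)$ and variance $O(N^{-1}\log N)$, which gives~(i). As $\rho$ is a bounded probability density, $\E[(|R|+a)^{-3}]\le C\log N$ and $\E[(|R|+a)^{-4}]\le C/a$. The first bound gives~(ii). For $\xi'=0$, the expression in~(iii) has mean $O(a)$ and variance $O(1/(Na^2))$, by~\eqref{eq:bias} and~\eqref{eq:mom}. Inserting $\xi'$ changes it by at most
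\[C\sup|\xi'|\,\frac1N\sum_j\int_0^T(|R_j|+a)^{-4},\]
which is whp at most $C(\log N)^{-1}$.
\end{proof}

Finally, we need a Gr\"onwall inequality in which a logarithmic coefficient costs only a factor $N^{o(1)}$. This feature of second-order equations is exploited in~\cite{LP}, and products of time gaps as below also appear in~\cite{HL1}.

\begin{lem}\label{lem:Gr}
Let $k\ge0$ be integrable, and let $y\ge0$ be bounded, with
\[y(t)\le y_0+\int_0^t(t-s)k(s)y(s)\,ds\]
on an interval $[0,T']$. Then $y\le y_0\exp\big(2(T'\int_0^{T'}k)^{1/2}\big)$.
\end{lem}

\begin{proof}
Iterate the inequality. The $n$-th term is an integral over $n$ ordered times, and it contains a product of $n$ consecutive gaps, which is at most $(T'/n)^n$. With $z:=T'\int k$, this term is thus at most $y_0z^n/(n!)^2\le y_0(2\sqrt z)^{2n}/(2n)!$.
\end{proof}

\section{Statistics of close encounters}\label{sec:enc}

Fix $0<\e\le\theta/1000$, and define the following scales,
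\begin{gather*}
\beta:=N^{-\frac12-\e},\qquad\delta:=N^{-\frac12+\frac\e2},\qquad r:=N^{-\frac12+\e},\\
q:=N^{-\e},\qquad h:=N^{-10\e},\qquad\sigma:=N^{-12\e/\theta}.
\end{gather*}
They satisfy $\beta\ll\delta\ll r\ll\sigma\ll qh$ and $\sigma\ge N^{-0.012}$. Here $\beta$ will bound all distances to the test star from below, and $\delta$ will bound its displacement from above. A field star is called \emph{near} if $\min_{[0,T]}|R|\le r$, and \emph{far} otherwise.

\subsection{Encounters with the mean-field orbit}
Let $\Rc$ be the set of pairs $(t,u)$ such that
\[h\le t\le T-h,\qquad|u|\ge q,\qquad|\bar V(t)-u|\le V,\qquad D(t,\bar V(t)-u)\ge2\sigma.\]
By~(B), the remaining pairs are rare,
\begin{equation}\label{eq:irr}
\int_{(t,u)\notin\Rc,\ |\bar V(t)-u|\le V}|u|\,du\,dt\le C(h+q^4+\sigma^\theta)\le CN^{-4\e}.
\end{equation}
A triple $(t,u,b)$ is called \emph{regular} if $(t,u)\in\Rc$, $b\in u^\perp$, and $|b|\le r$. Let $\Psi(t,u,b)$ be the initial datum of the field star for which $R(t)=b$ and $\dot R(t)=u$. Let $\nu_N$ be the measure $g_t(u)|u|\,db\,du\,dt$ on regular triples. Its mass is $|\nu_N|\le Cr^2$.

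\begin{lem}\label{lem:TV}
For a regular triple $(t,u,b)$, the corresponding star satisfies
\begin{equation}\label{eq:away}
|R(s)|\ge\sigma\qquad\text{for all $s\in[0,T]$ with $|s-t|\ge h$}.
\end{equation}
The map $\Psi$ is injective on regular triples. If $\mu_{\rm near}$ is the restriction of $f_0\,dx\,dv$ to near stars, then $\|\mu_{\rm near}-\Psi_*\nu_N\|_{\rm TV}\le CN^{-1-2\e}$.
\end{lem}

\begin{proof}
For $h\le|s-t|\le\tau$, Lemma~\ref{lem:line} gives $|R(s)|\ge\frac12qh\ge\sigma$. For $|s-t|\ge\tau$, the star is within $Cr$ of the one with $b=0$, so that $|R(s)|\ge2\sigma-Cr\ge\sigma$. This proves~\eqref{eq:away}. For $|s-t|\le h$, we have $|R|\le4h|u|$ and $|\dot R-u|\le4Lh^2|u|$, hence
\[\tfrac d{ds}(R\cdot\dot R)\ge|\dot R|^2-L|R|^2>0.\]
Together with~\eqref{eq:away}, this shows that $t$ is the only time at which $|R|\le r$ and $R\cdot\dot R=0$. Injectivity follows.

The characteristic flow is $C^1$ and preserves volume. By the area formula, the crossings of the hypersurface $\{R\cdot\dot R=0\}$ with $|\dot R|\ge q$ and $|R|\le r$ thus have the flux intensity
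\begin{equation}\label{eq:flux}
f_t\big(\bar X(t)-b,\bar V(t)-u\big)\,\frac{|u|^2+b\cdot\big(E(t,\bar X(t))-E(t,\bar X(t)-b)\big)}{|u|}\,db\,du\,dt.
\end{equation}
This density differs from $g_t(u)|u|$ by $O(r)$, and it is bounded by $C|u|$. On the image of the regular triples, $\mu_{\rm near}$ and $\Psi_*\nu_N$ therefore differ by $O(r^3)$.

Now consider a near star outside this image, and a time at which $|R|$ is minimal. There are three cases. This time may be $0$ or $T$, which has probability $O(r^3)$. We may have $|\dot R|<q$ at that time, which has probability $O(r^2q^4)$ by~\eqref{eq:hit}. Otherwise, we have a crossing with $(t,u)\notin\Rc$, which has probability $O(r^2N^{-4\e})$ by~\eqref{eq:irr} and~\eqref{eq:flux}. As $r^2N^{-4\e}=N^{-1-2\e}$, the conclusion follows.
\end{proof}

Define a modified one-star law by
\[\mu':=(1-|\nu_N|)\,f_0(\,\cdot\mid\text{far})+\Psi_*\nu_N.\]
By Lemma~\ref{lem:TV}, we have $\|(\mu')^{\otimes N}-f_0^{\otimes N}\|_{\rm TV}\to0$. Statements that hold whp, in probability, or in law are thus the same under both measures. Until the end of Section~\ref{sec:conv}, we work under~$(\mu')^{\otimes N}$. Each near star $j$ then has a regular triple $(t_j,u_j,b_j)$, and we call $I_j:=[t_j-h,t_j+h]$ its \emph{window}.

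Let $\mathcal F$ be the $\sigma$-algebra generated by the set of near indices, the data of the far stars, and the pairs $(t_j,u_j)$. Given $\mathcal F$, the vectors $b_j$ are independent and uniform on the discs $\{b\in u_j^\perp:|b|\le r\}$.

\subsection{Encounters with a non-anticipating path}
In view of Corollary~\ref{cor:soft}, we allow for a softening length $0\le\eta\le r/2$, and we set $K':=K_{\beta\vee\eta}$. Let $\vartheta_j\equiv1$ for far stars, and let $\vartheta_j$ be the indicator function of $I_j$ for near stars. Define $\tx$ as the solution of
\begin{equation}\label{eq:aux}
\ddot\tx=\frac1N\sum_{j=1}^N\vartheta_j(t)\,K'(R_j+\tx)-E(t,\bar X),\qquad\tx(0)=\dot\tx(0)=0.
\end{equation}
It exists on $[0,T]$ because $K'$ is bounded and Lipschitz. For each near star, we define the predicted impact vector $p_j$ and a modification $p_j^*$ of it,
\[p_j:=b_j+\Pi_{u_j}\tx(t_j-h),\qquad p_j^*:=\begin{cases}p_j&\text{if }|p_j|\le r,\\-b_j&\text{otherwise}.\end{cases}\]
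Note that $|p_j|\ge|p_j^*|$ in both cases.

\begin{lem}\label{lem:Poi}
The total variation distance between the laws of $\Pc_N:=\{(t_j,u_j,\sqrt Np_j^*)\}_j$ and of $\Pc\cap\{|y|\le N^\e\}$ tends to $0$. In particular, whp, there are at most $N^{3\e}$ near stars, no window contains an observation time, and
\begin{equation}\label{eq:good}
\min_j|p_j|\ge4\beta,\qquad\frac1N\sum_{j\ \mathrm{near}}\frac1{|u_j||p_j|^2}\le\Lambda.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathbb D$ be a centered disc and let $s$ be any vector in its plane. Consider the map that sends $b$ to $b+s$ if $b+s\in\mathbb D$, and to $-b$ otherwise. It translates $\mathbb D\cap(\mathbb D-s)$ onto $\mathbb D\cap(\mathbb D+s)$, and it reflects $\mathbb D\setminus(\mathbb D-s)$ onto $\mathbb D\setminus(\mathbb D+s)$. It thus preserves the uniform law on~$\mathbb D$.

The times $t_j$ are almost surely distinct. Before time $t_j-h$, all near stars $l$ with $t_l\ge t_j$ are switched off in~\eqref{eq:aux}. Hence $\tx(t_j-h)$ is a function of $\mathcal F$ and of $(b_l)_{t_l<t_j}$. Conditionally on these, $b_j$ is uniform on its disc, and therefore so is $p_j^*$. By induction in chronological order, $(p_j^*)_j$ and $(b_j)_j$ have the same law given $\mathcal F$.

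The points $(t_j,u_j,p_j^*)$ are thus distributed as the outcome of $N$ independent trials, each of which produces a point according to the sub-probability $\nu_N$. This process is within $N|\nu_N|^2\le CN^{-1+4\e}$ in total variation of the Poisson process with intensity $N\nu_N$. In the variable $y=\sqrt Np^*$, the latter intensity is the restriction of $\nu$ to $\{|y|\le N^\e,\ (t,u)\in\Rc\}$. By~\eqref{eq:irr}, dropping the constraint $(t,u)\in\Rc$ adds a mass $O(N^{-2\e})$. This proves the first claim.

The other claims follow from Markov's inequality for $\Pc\cap\{|y|\le N^\e\}$. The expected number of points is $O(N^{2\e})$. The expected number within $h$ of an observation time is $O(N^{2\e}h)$, and the expected number with $|y|<4N^{-\e}$ is $O(N^{-2\e})$. The sum of $|u|^{-1}|y|^{-2}$ over the points with $|y|\ge4N^{-\e}$ has expectation $O(\log N)$.
\end{proof}

\section{Convergence of the tangent flow}\label{sec:conv}

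We first compute the tidal impulse of a straight encounter. For $a\ge0$ and $y\in u^\perp\setminus\{0\}$, set
\[Q_a(u,y):=\int_\R\nabla K_a(y+su)\,ds.\]
By homogeneity, $\frac1NQ_a(u,y/\sqrt N)=Q_{\sqrt Na}(u,y)$.

\begin{lem}\label{lem:Q}
We have $Q_a(u,y)=Q(u,y)$ for $|y|\ge a$, and $|Q_a(u,y)|\le C|u|^{-1}(|y|+a)^{-2}$. For $n\ge a>0$,
\[\int_{y\in u^\perp,\ |y|\le n}Q_a(u,y)\,dy=-\frac{2\pi}{|u|}\Pi_u.\]
\end{lem}

\begin{proof}
The vector field $x\mapsto\int_\R K_a(x+su)\,ds$ depends only on $y=\Pi_ux$, and it takes values in $u^\perp$. For $|y|\ge a$, it equals $-2y/(|u||y|^2)$. Its gradient is $Q_a$, which gives the first identity. The second one follows from the divergence theorem in the disc, and the bound follows from~\eqref{eq:Ka}.
\end{proof}

For a configuration $\omega$ of triples, define
\begin{equation}\label{eq:calA}
\mathcal A_N[\omega](t):=\int_0^t\nabla E(s,\bar X)\,ds+\sum_{(s,u,y)\in\omega,\ s\le t}\big(Q_{\sqrt N\eta}-Q_{N^\e/2}\big)(u,y).
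\end{equation}
Only the points with $|y|<N^\e/2$ contribute to the sum.

\begin{prop}\label{prop:main}
Let $0\le\eta\le r/2$, and replace $K$ by $K_\eta$ in~\eqref{eq:test} and~\eqref{eq:AN}. Whp, the test star stays at distance at least $\beta$ from all field stars on $[0,T]$, and $\sup|\xi|\le N^{-1/2+o(1)}$. Moreover, $\|A_N-\mathcal A_N[\Pc_N]\|_\Hc\to0$ in probability.
\end{prop}

\begin{proof}
We work on the events given by Lemma~\ref{lem:Poi}, by Lemma~\ref{lem:LLN}(i) with $a=\beta\vee\eta$, and by Lemma~\ref{lem:LLN}(ii) with $a=\beta$. For each near star, we introduce the straight line
\[Z_j(t):=b_j+\tx(t_j-h)+(t-t_j)u_j,\qquad t\in\R.\]
Its closest point to the origin is $p_j$, so that
\begin{equation}\label{eq:Z}
|Z_j|\ge4\beta,\qquad\frac1N\sum_{j\ \mathrm{near}}\int_\R|Z_j|^{-3}dt=\frac1N\sum_{j\ \mathrm{near}}\frac2{|u_j||p_j|^2}\le2\Lambda.
\end{equation}

\step1 \emph{Control of the modified path.}\\
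Let $T_*\le T$ be the largest time such that $\|\dot\tx\|_{L^2(0,T_*)}\le\delta$. On $[0,T_*]$ we then have $|\tx|\le C\delta\ll r$. If $j$ is far, or if $j$ is near and $t\notin I_j$, we deduce
\begin{equation}\label{eq:far}
|R_j+\tx|\ge\tfrac12|R_j|\ge\tfrac12r.
\end{equation}
If $j$ is near and $t\in I_j\cap[0,T_*]$, then $|\tx(t)-\tx(t_j-h)|\le(2h)^{1/2}\delta$, and Lemma~\ref{lem:line} gives
\[|R_j(t)-b_j-(t-t_j)u_j|\le2Lh^2\,|b_j+(t-t_j)u_j|\le Ch^2(|Z_j(t)|+\delta).\]
Since $h^{1/2}\delta=N^{-7\e/2}\beta$ and $|Z_j|\ge4\beta$, it follows that
\begin{equation}\label{eq:near}
|R_j+\tx-Z_j|\le N^{-3\e}|Z_j|\qquad\text{on }I_j\cap[0,T_*].
\end{equation}
In particular, $|R_j+\tx|\ge2\beta$ on $[0,T_*]$ for all $j$. By~\eqref{eq:Z}--\eqref{eq:near} and Lemma~\ref{lem:LLN}(ii), the function
\[k:=\frac1N\sum_{j=1}^N\Big((|R_j|+\beta)^{-3}+|R_j+\tx|^{-3}\Big)\qquad\text{satisfies}\qquad\int_0^{T_*}k\le C\Lambda.\]
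Next, consider the force that is omitted in~\eqref{eq:aux},
\[\mathcal E:=\frac1N\sum_j(1-\vartheta_j)K'(R_j+\tx).\]
By~\eqref{eq:away} and~\eqref{eq:far}, we have $|\mathcal E|\le CN^{3\e-1}\sigma^{-2}\le N^{-4/5}$ on $[0,T_*]$. We now rewrite~\eqref{eq:aux} as
\[\dot\tx(t)=\Phi_{\beta\vee\eta}(t)-\int_0^t\mathcal E+\int_0^t\frac1N\sum_j\big(K'(R_j+\tx)-K'(R_j)\big)\,ds.\]
By~\eqref{eq:sec}, the last integrand is at most $Ck|\tx|$. Integrating once more, we get
\[|\tx(t)|\le CN^{-1/2}\log N+C\int_0^t(t-s)k(s)|\tx(s)|\,ds.\]
As $e^{C\sqrt\Lambda}=N^{o(1)}$, Lemma~\ref{lem:Gr} yields $\sup_{[0,T_*]}|\tx|\le N^{-1/2+o(1)}$. Inserting this into the formula for $\dot\tx$, we find $\|\dot\tx\|_{L^2(0,T_*)}\le N^{-1/2+o(1)}<\delta$. Hence $T_*=T$.

\step2 \emph{Comparison with the true path.}\\
As long as $|\xi-\tx|\le\beta$, we have $|R_j+\xi|\ge\frac12|R_j+\tx|\ge\beta$ for all $j$. The solution of~\eqref{eq:test} thus exists, and it only visits the region where $K_\eta=K'$. Therefore,
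\[\ddot\xi-\ddot\tx=\mathcal E+\frac1N\sum_j\big(K'(R_j+\xi)-K'(R_j+\tx)\big),\qquad|\ddot\xi-\ddot\tx|\le N^{-4/5}+Ck|\xi-\tx|.\]
Lemma~\ref{lem:Gr} gives $|\xi-\tx|\le N^{-4/5+o(1)}\le N^{-3/4}\ll\beta$. By continuity, this holds on all of $[0,T]$. This proves the first two claims, and~\eqref{eq:near} becomes
\begin{equation}\label{eq:near2}
|R_j+\xi-Z_j|\le2N^{-3\e}|Z_j|\qquad\text{on }I_j.
\end{equation}

\step3 \emph{The tidal field.}\\
Decompose $\nabla K_\eta=\nabla K_{r/2}+\Gamma$. By Lemma~\ref{lem:LLN}(iii), the contribution of $\nabla K_{r/2}$ to $A_N$ converges to $\int_0^\cdot\nabla E(s,\bar X)\,ds$ in probability in $\Hc$.

The kernel $\Gamma$ is supported in $\{|x|\le r/2\}$, and it satisfies $|\Gamma|\le C|x|^{-3}$ and $|\nabla\Gamma|\le C|x|^{-4}$. As $|\xi|\ll r$, only near stars contribute to it, and only within their windows. Likewise, $\Gamma(Z_j)$ vanishes outside $I_j$, since $qh\gg r$. By~\eqref{eq:Z} and~\eqref{eq:near2},
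\[\frac1N\sum_{j\ \mathrm{near}}\int_{I_j}\big|\Gamma(R_j+\xi)-\Gamma(Z_j)\big|\,dt\le CN^{-3\e}\Lambda\to0.\]
Moreover,
\[\int_{I_j}\Gamma(Z_j)\,dt=(Q_\eta-Q_{r/2})(u_j,p_j)=(Q_\eta-Q_{r/2})(u_j,p_j^*).\]
The last identity holds because, if $p_j\ne p_j^*$, then $|p_j|>r$ and $|p_j^*|=|b_j|\ge r-C\delta$, so that both sides vanish.

At any time outside the windows, the contribution of $\Gamma$ to $A_N$ thus differs from the sum in~\eqref{eq:calA}, with $\omega=\Pc_N$, by at most $CN^{-3\e}\Lambda$. Within the windows, both quantities are $O(\Lambda)$. The windows contain no observation time, and their total length is at most $2hN^{3\e}=2N^{-7\e}$. The difference therefore tends to $0$ in $\Hc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lim}]
Apply Proposition~\ref{prop:main} with $\eta=0$. By Lemma~\ref{lem:Poi} and the continuity of $\Mc$, it remains to show that $\mathcal A_N[\Pc]\to A$ in probability in $\Hc$. With $n:=N^\e/2$, the sum in~\eqref{eq:calA} equals
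\[\sum_{s\le t,\ |y|\le n}Q(u,y)-\sum_{s\le t,\ |y|\le n}Q_n(u,y).\]
The first term converges to $\Lc(t)$ by definition. By Lemma~\ref{lem:Q}, the second sum has mean $-2\pi\int_0^t\int g_s(u)\Pi_u\,du\,ds$, and its variance is at most
\[Cn^{-2}\int_0^T\int_{\R^3}g_s(u)|u|^{-1}du\,ds\le Cn^{-2}.\]
We recover exactly~\eqref{eq:A}.
\end{proof}

\section{Exponential growth}\label{sec:gr}

By Theorem~\ref{th:lim} and the portmanteau theorem, it suffices to prove the two estimates of Theorem~\ref{th:gr} with $M$ in place of $M_N$. All constants in this section are uniform in time. We set $\rho_+:=\sup\rho$.

For $s\le t$, let $M(s,t)$ be the propagator defined by~\eqref{eq:JP} on $[s,t]$ with the path $A(\cdot)-A(s)$. The substitution $P\mapsto P+A(s)J$ shows that $M(t)=M(s,t)M(s)$. Propagators over disjoint intervals are independent. For fixed $(t,u)$ and $z>0$, we have
\begin{equation}\label{eq:tail}
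|u|\cdot\operatorname{area}\{y\in u^\perp:|Q(u,y)|\ge z\}=2\pi/z.
\end{equation}
Thus, jumps of $A$ of size at least $z$ occur at rate $2\pi\rho_t(\bar X(t))/z$. The jumps of size at most~$1$ form a martingale whose variance grows at a bounded rate, and the drift is bounded.

Since $\det M(s,t)=1$, the averaging operators
\[U_{s,t}\phi:=\E[\phi\circ M(s,t)]\]
are contractions on $L^2(\R^6)$. By independence, $U_{0,t}=U_{0,s}U_{s,t}$. The main point is that they are strict contractions.

\begin{prop}\label{prop:gap}
There are $\ell,c>0$ such that $\|U_{t_0,t_0+\ell}\|^2\le1-c$ for all $t_0\ge0$.
\end{prop}

\begin{proof}
We translate time so that $t_0=0$, and we write $M_s:=M(0,s)$. Let $\Omega_0$ be the event $\{\sup_{[0,\ell]}|A|\le1\}$. By~\eqref{eq:tail} and Doob's inequality, we have $\Pm[\Omega_0]\ge\frac12$ if $\ell$ is small enough.

\step1 \emph{Every perturbation is exposed to encounters.}\\
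We claim that, for $\ell$ small enough, there is $\gamma\in(0,1)$ such that the cones
\[\Cc_u:=\big\{(x,v)\ne0:|\Pi_ux|\ge\gamma|(x,v)|\big\}\]
satisfy, on $\Omega_0$ and for all $\zeta\ne0$,
\begin{equation}\label{eq:exp}
\int_0^\ell\int_{\R^3}g_s(u)\,\mathbf 1_{\Cc_u}(M_s\zeta)\,du\,ds\ge\frac{\rho_-\ell}{12}.
\end{equation}
Let $\zeta=(x,v)$ and $m:=|x|+\ell|v|$, and let $J(s)$ be the position component of $M_s\zeta$. On $\Omega_0$, the system~\eqref{eq:JP} yields $|M_s|\le C$ and $|J(s)-x-sv|\le C\ell m$ for $s\le\ell$, with a universal constant $C$.

One of $|x|$ and $|x+\ell v|$ is at least $m/3$, and the function $s\mapsto|x+sv|$ is $(m/\ell)$-Lipschitz. It is therefore at least $m/6$ on a subinterval of length $\ell/6$. For $\ell$ small, we get on this subinterval
\[|J(s)|\ge m/7\ge c\ell|M_s\zeta|.\]
The density $g_s$ is bounded, has bounded support, and has mass at least $\rho_-$. The set of $u$ in its support with $|\Pi_uJ(s)|<\gamma'|J(s)|$ has volume $O(\gamma'^2)$, so it carries a mass at most $\rho_-/2$ if $\gamma'$ is small. This proves~\eqref{eq:exp} with $\gamma=c\ell\gamma'$.

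\step2 \emph{Effect of one additional encounter.}\\
Set $z_0:=3/\gamma$ and $\Sigma:=\{(s,u,y):0<s\le\ell,\ |Q(u,y)|\ge z_0\}$. Given $\phi\in L^2(\R^6)$ with $\|\phi\|=1$, we view $G(\Pc):=\phi\circ M_\ell$ as a function of the Poisson process. Its values are unit vectors of $L^2(\R^6)$. We claim that, on $\Omega_0$,
\begin{equation}\label{eq:add}
\int_\Sigma\|G(\Pc+\delta_p)-G(\Pc)\|^2\,\nu(dp)\ge c.
\end{equation}
Let $p=(s,u,y)\in\Sigma$, and let $S(x,v):=(x,v+Q(u,y)x)$ be the associated shear. Adding $p$ to $\Pc$ replaces $M_\ell$ by $M_\ell\tilde S$, where $\tilde S:=M_s^{-1}SM_s$. With $\psi:=G(\Pc)$, the integrand in~\eqref{eq:add} is thus $\|\psi\circ\tilde S-\psi\|^2$.

We have $|Q(u,y)x|\ge z_0|\Pi_ux|$. For $(x,v)\in\Cc_u$ and for any integer $i\ne0$, this gives
\[|v+iQ(u,y)x|\ge(z_0-\gamma^{-1})|\Pi_ux|=2\gamma^{-1}|\Pi_ux|,\]
hence $S^i(x,v)\notin\Cc_u$. Setting $\Cc:=M_s^{-1}\Cc_u$, we deduce that the sets $\tilde S^i\Cc$ are pairwise disjoint. Given $n\ge1$, there is then some $0\le i<n$ such that
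\[\|(\psi\circ\tilde S^i)\mathbf 1_\Cc\|=\|\psi\mathbf 1_{\tilde S^i\Cc}\|\le n^{-1/2}.\]
Since $\|\psi\circ\tilde S^i-\psi\|\le n\|\psi\circ\tilde S-\psi\|$, we obtain
\[\|\psi\mathbf 1_\Cc\|^2\le\frac2n+2n^2\|\psi\circ\tilde S-\psi\|^2.\]
We integrate this inequality over $p\in\Sigma$. By~\eqref{eq:tail}, \eqref{eq:exp}, and Fubini's theorem, the left-hand side gives at least $\frac{2\pi}{z_0}\frac{\rho_-\ell}{12}$, while $\nu(\Sigma)\le\frac{2\pi}{z_0}\rho_+\ell$. Choosing $n\ge48\rho_+/\rho_-$, we get~\eqref{eq:add}.

\step3 \emph{Variance lower bound.}\\
Let $\bar G:=\E[G]=U_{0,\ell}\phi$, and set $\Delta:=\E[\|G-\bar G\|^2]=1-\|\bar G\|^2$. On $\Omega_0$, the process $\Pc$ has no point in $\Sigma$, since $z_0>2$. The Mecke formula~\cite[Theorem~4.1]{LPe} states that $\E\int F(\Pc+\delta_p,p)\,\nu(dp)=\E\sum_{p\in\Pc}F(\Pc,p)$ for all measurable $F\ge0$. It yields
\[\E\Big[\mathbf 1_{\Pc(\Sigma)=0}\int_\Sigma\|G(\Pc+\delta_p)-\bar G\|^2\,\nu(dp)\Big]=\E\big[\mathbf 1_{\Pc(\Sigma)=1}\|G-\bar G\|^2\big]\le\Delta.\]
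Taking the expectation of~\eqref{eq:add} on $\Omega_0$ and using the triangle inequality, we conclude that $c/2\le2\Delta+2\nu(\Sigma)\Delta$. Thus $\Delta$ is bounded below, uniformly in $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gr}]
Proposition~\ref{prop:gap} gives $\|U_{0,t}\|\le Ce^{-4\lambda t}$ for some $\lambda>0$. Let $B_a$ be the centered ball of radius $a$ in $\R^6$. Then
\[\Pm\big[|M(t)\zeta|\le a\big]=|B_1|^{-1}\big\langle U_{0,t}\mathbf 1_{B_a},\mathbf 1_{B_1}\big\rangle\le Ca^3e^{-4\lambda t}.\]
The first estimate follows by taking $a=e^{\lambda t}$.

For the second one, consider an interval $[s,s']$ of length at most $1$. Let $z_1,\ldots,z_n$ be the sizes of the jumps of $A$ in this interval that exceed $1$. Let $a$ be the supremum of $|A(\cdot)-A(s)|$ on the interval after these jumps are removed. Applying Gr\"onwall's inequality to~\eqref{eq:JP} between consecutive large jumps, we get
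\[0\le\log|M(s,s')|\le C(n+1)(1+a^2)+\sum_{i=1}^n\log(1+z_i).\]
By~\eqref{eq:tail} and Doob's inequality, $n$, $a$, and the last sum have uniformly bounded moments of all orders. Hence $\log|M(t)|$ is bounded by a sum of $\lceil t\rceil$ independent variables with uniformly bounded second moments. Chebyshev's inequality gives the claim for $\lambda'$ large enough.
\end{proof}

\section{Spherical equilibria and softening}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:sph}]
As the orbit is bounded, $\rho(\bar X)$ is bounded below, and $\bar V$ is bounded by conservation of energy. It remains to check~(B) for a given $T$.

We first show that the set $\mathcal Z:=\{(t,w)\in[0,T]\times\R^3:|w|\le V,\ D(t,w)=0\}$ is negligible. The orbit $\bar X$ lies in a plane $\mathsf P$ through the origin. It avoids the origin, and its polar angle is strictly monotone. Fix $t$, and let $w\notin\mathsf P$. The orbit $Y(\cdot\,;t,w)$ lies in the plane spanned by $\bar X(t)$ and $w$, so it can meet $\bar X$ only on the line $\R\bar X(t)$. There are finitely many times $s\in[0,T]$ at which $\bar X(s)$ belongs to this line, and they do not depend on $w$.

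For each such $s\ne t$, the map $w\mapsto Y(s;t,w)-\bar X(s)$ is real-analytic on $\R^3$. It is not identically zero, since
\[|Y(s;t,w)-\bar X(t)-(s-t)w|\le\tfrac12T^2\sup|E|.\]
Its zero set is thus negligible, and so is $\mathcal Z$ by Fubini's theorem.

Now consider the analytic function $F(s,t,w):=|Y(s;t,w)-\bar X(s)|^2$ on the compact semianalytic set $\{s,t\in[0,T],\ |s-t|\ge\tau,\ |w|\le V\}$. If it has no zero, then $D$ is bounded below and~(B) holds. Otherwise, \L ojasiewicz's inequality~\cite[Theorem~6.4]{BM} gives $\operatorname{dist}(\cdot,\{F=0\})^m\le CF$ on this set, for some $m\ge2$. Hence $D(t,w)\le\sigma$ implies $\operatorname{dist}((t,w),\mathcal Z)\le C\sigma^{2/m}$.

The set $\mathcal Z$ is the projection of $\{F=0\}$. It is a compact subanalytic null set in $\R^4$, so its dimension is at most $3$. By the uniformization theorem~\cite[Theorem~0.1]{BM}, it is the image of a compact analytic manifold of dimension at most $3$ under an analytic map. Its $a$-neighborhood therefore has volume $O(a)$ for $a\le1$, which gives~(B) with $\theta=2/m$.

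Finally, the Plummer density is bounded and Lipschitz, it vanishes for $|v|\ge\sqrt2$, and it has $\rho=\frac3{4\pi}(1+|x|^2)^{-5/2}$ and $E=-x(1+|x|^2)^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:soft}]
We choose $\e\le c$ in Section~\ref{sec:enc}. In case~(i), Proposition~\ref{prop:main} applies. Whp, $\Pc$ has no point with $|y|\le\sqrt N\eta$, so that $\mathcal A_N[\Pc]$ is the same as for $\eta=0$. We conclude as for Theorem~\ref{th:lim}.

In case~(ii), it suffices to prove that $A_N\to\int_0^\cdot\nabla E(s,\bar X)\,ds$ in probability in $\Hc$. Passing to subsequences, we may distinguish two regimes.

If $\eta\le r/2$, Proposition~\ref{prop:main} and Lemma~\ref{lem:Poi} reduce the claim to $\mathcal A_N[\Pc]$. By Lemma~\ref{lem:Q}, the sum in~\eqref{eq:calA} then has mean zero and variance $O(1/(N\eta^2))$, so it tends to $0$.

If $\eta>r/2$, we argue directly under $f_0^{\otimes N}$. Set $k:=\frac1N\sum_j(|R_j|+\eta)^{-3}$. As long as $|\xi|\le\eta/2$, the bound~\eqref{eq:sec} yields
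\[|\xi(t)|\le C\|\Phi_\eta\|_{L^2(0,T)}+C\int_0^t(t-s)k(s)|\xi(s)|\,ds.\]
By Lemma~\ref{lem:LLN}(i)--(ii) and Lemma~\ref{lem:Gr}, we deduce whp
\[|\xi|\le N^{o(1)}(N^{-1/2}+\eta^2)\le N^{-\e/2}\eta.\]
By continuity, this holds on all of $[0,T]$, and Lemma~\ref{lem:LLN}(iii) with $a=\eta$ gives the claim.
\end{proof}

\end{document}
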